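\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\quad \rule[-0.5mm]{1.9mm}{3.2mm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{plain}

\begin{center}
{\Large\bf Path Reversals and the Ramanujan Operad}
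\vskip 6mm
\begin{minipage}{4.5in}
{\bf Abstract.}
Chapoton attached to the Ramanujan polynomials an operad, which governs
Poisson algebras with an extra odd bracket, and a family of algebras with
quadratic relations and twelve-term cubic relations. In 2003 he
conjectured that the two are dual to each other. We prove this
conjecture, and extend it to any number of compatible brackets, even or
odd. The main step cuts a path into pieces, as do
Chen and Guo: the relations allow the path between two leaves of a tree
to be turned over, one piece at a time. The same induction proves a
conjecture of McLachlan and Murua, that systems with Euclidean kinetic
energy satisfy no identities beyond those of the Lie algebra of classical
mechanics.
\end{minipage}
\end{center}

\section{Introduction}

For $r\geq 0$ and $1\leq k\leq r+1$, the Ramanujan polynomials
$\psi_k(r,x)$ are determined by $\psi_1(0,x)=1$ and the recurrence of
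Berndt, Evans and Wilson \cite{BEW},
\begin{equation}\label{bew}
\psi_k(r,x)=(x-r-k+1)\psi_k(r-1,x)+(r+k-2)\psi_{k-1}(r-1,x),
\end{equation}
where terms with $k$ out of range are zero. By the work of Shor
\cite{Shor}, Dumont and Ramamonjisoa \cite{DR} and Zeng \cite{Zeng},
$\psi_{k+1}(n-1,n)$ counts the rooted trees on $[n]=\{1,\ldots,n\}$ with
$k$ improper edges. Chen and Guo \cite{CG} prove (\ref{bew}) bijectively,
using two operations on the path from an extreme node to the root. The
lowering operation turns the path over. The other operation cuts it into
pieces, which are then reassembled.

Chapoton \cite{Ch} has proposed an algebraic meaning for the same
polynomials. For a finite set $I$, let $R(I)$ be the supercommutative
algebra with even generators $a_{ij}=-a_{ji}$ and odd generators
$b_{ij}=-b_{ji}$, where $i\neq j$ are in $I$, subject to the relations
\begin{gather}
a_{ij}a_{jk}+a_{jk}a_{ki}+a_{ki}a_{ij}=0,\label{r1}\\
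a_{ij}b_{jk}+a_{jk}b_{ki}+a_{ki}b_{ij}
+b_{ij}a_{jk}+b_{jk}a_{ki}+b_{ki}a_{ij}=0,\label{r2}\\
\textstyle\sum b_{ij}a_{jk}b_{kl}=0,\qquad
\sum b_{ij}b_{jk}b_{kl}=0,\label{r3}\\
a_{ij}^2=0,\qquad a_{i_1i_2}b_{i_2i_3}\cdots b_{i_mi_1}=0,\qquad
b_{i_1i_2}b_{i_2i_3}\cdots b_{i_mi_1}=0.\label{r4}
\end{gather}
Each sum in (\ref{r3}) runs over the twelve orderings of four distinct
indices up to reversal, and $m\geq 2$ in (\ref{r4}). The {\em Ramanujan
operad} $\Ram$ is generated by a commutative associative product, a Lie
bracket, and an odd antisymmetric bracket. Both brackets obey the Leibniz
rule, and together they obey the mixed Jacobi identity. Chapoton
constructs a morphism $\rho$ from $\Ram$ to the dual of $R$, recalled in
Section 2, and conjectures the following statement. Its proof is the
first purpose of this paper.

\begin{thm}\label{thm-ch}
For every nonempty finite set $I$, the map
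$\rho\colon\Ram(I)\rightarrow R(I)^*$ is an isomorphism.
\end{thm}

It follows that the part of $R([n])$ of degree $k$ in the $b_{ij}$,
graded by the degree in the $a_{ij}$, has the Hilbert series
\begin{equation}\label{hilb}
g_{n,k}(\alpha)=(-\alpha)^{n-1-k}\,\psi_{k+1}(n-1,-1/\alpha).
\end{equation}

\[ \mbox{Table of $g_{n,k}(\alpha)$.} \]
\centerline{\footnotesize
\begin{tabular}{|l|r|r|r|r|}\hline
$k\backslash n$ & $1$ & $2$ & $3$ & $4$\\ \hline
$0$ & $1$ & $1+\alpha$ & $1+3\alpha+2\alpha^2$
    & $1+6\alpha+11\alpha^2+6\alpha^3$\\ \hline
$1$ & & $1$ & $3+5\alpha$ & $6+26\alpha+26\alpha^2$\\ \hline
$2$ & & & $3$ & $15+35\alpha$\\ \hline
$3$ & & & & $15$\\ \hline
$\dim R([n])$ & $1$ & $3$ & $17$ & $147$\\ \hline
\end{tabular}}
\vskip 0.5cm

The closest earlier results concern two compatible even brackets. In that
case quadratic relations suffice, and the duality, which answers
conjectures of Feigin, is due to Bershtein, Dotsenko and Khoroshkin
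\cite{BDK}; see also Liu \cite{Liu}. The dimensions on the operad side
are known from Dotsenko and Khoroshkin \cite{DK} for two brackets, and
from Gonz\'alez D'Le\'on \cite{GD} for any number. We recall that
Dotsenko has confirmed the dimension formula for $\Ram$ itself, and we
claim no novelty for it. What is at issue in Theorem \ref{thm-ch} is that
$\rho$ loses nothing, and that the list of relations
(\ref{r1})--(\ref{r4}) is complete. We establish both facts for an
arbitrary family of compatible brackets (Theorem \ref{thm-v}).

The proof passes through an object from numerical analysis. The {\em Lie
algebra of classical mechanics} \cite{MR,MM} is generated by a kinetic
energy $A$ of degree $2$ and a potential energy $B$ of degree $0$. The
bracket of elements of degrees $r$ and $r'$ has degree $r+r'-1$, and the
only relations are that brackets of negative degree vanish. This algebra
governs the order conditions of splitting methods for mechanical systems.
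McLachlan and Murua \cite{MM} determine its structure, and conjecture
that the Euclidean systems already realize it faithfully. We confirm this
conjecture as well.

\begin{thm}\label{thm-mm}
Let $X$ be an element of the real Lie algebra of classical mechanics.
Suppose that $X$ vanishes whenever $A=\frac12|p|^2$, $B=U(q)$ and the
bracket is the Poisson bracket, for every dimension and every smooth
potential $U$. Then $X=0$.
\end{thm}

We know of no earlier proof of either theorem. Several of our tools are
borrowed. The composition (\ref{comp}) is that of Kontsevich's operad of
graphs, and $\rho$ is a colored form of the configuration pairing of
Sinha and Walter (see \cite{Wa}). Derived brackets are surveyed in
\cite{KS}. The expansion of Poisson brackets in trees, and the splitting
of a Lie algebra used in the proof of Theorem \ref{thm-c}, appear for one
color in \cite{MM}. Lemma \ref{lem-rev}, which is the heart
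of the argument, shares with the bijection of Chen and Guo the device of
cutting a path into pieces.

\section{The Chapoton Algebras and the Colored Trees}

We work over a field of characteristic zero. Let $V$ be a
finite-dimensional super vector space. Multilinear formulas are written
for even elements, and the usual sign rule applies to odd ones.

Denote by $S_V(I)$ the free supercommutative algebra on generators
$v_{ij}=-v_{ji}$, which are linear in $v\in V$ and have the parity of
$v$. A monomial is viewed as a graph on $I$, and a double edge counts as
a cycle. For distinct $i_0,\ldots,i_m\in I$, put
\begin{equation}\label{P}
P(v^1,\ldots,v^m)=\sum_{\sigma}
v^1_{i_{\sigma(0)}i_{\sigma(1)}}v^2_{i_{\sigma(1)}i_{\sigma(2)}}\cdots
v^m_{i_{\sigma(m-1)}i_{\sigma(m)}},
\end{equation}
where $\sigma$ ranges over the permutations of $\{0,\ldots,m\}$. Let
$R_V(I)$ be the quotient of $S_V(I)$ by the monomials containing a cycle
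and by all $P(u,v)$ and $P(u,v,w)$.

Let $\Lie_V$ be the operad generated by antisymmetric brackets
$[\ ,\ ]_\xi$, linear in $\xi\in V^*$, subject to
\begin{equation}\label{jac}
\sum_{\rm cyclic}\bigl([[x,y]_\xi,z]_\eta+[[x,y]_\eta,z]_\xi\bigr)=0.
\end{equation}
Adding a commutative associative product and the Leibniz rules gives the
operad $\Pois_V$. The graded duals $S_{V^*}(I)$ of the algebras $S_V(I)$
also form an operad. If $F$ lives on $I\sqcup\{*\}$ and $G$ lives on $J$,
then
\begin{equation}\label{comp}
F\circ_*G=\Bigl(F\big|_{\xi_{i*}\mapsto\sum_{j\in J}\xi_{ij}}\Bigr)\,G.
\end{equation}
The morphism $\rho$ sends the product to $1$ and $[\ ,\ ]_\xi$ to
$\xi_{12}$. Write $\xi(A,B)=\sum_{i\in A,\,j\in B}\xi_{ij}$. Then $\rho$
sends a monomial to the product of the forms $\xi(A,B)$ over its
brackets, where $A$ and $B$ are the sets of letters in the two arguments.
The Leibniz rules and (\ref{jac}) are respected, since $\xi(A,B)$ is
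antisymmetric and additive in each argument. We identify $R_V(I)^*$ with
the annihilator of the defining ideal.

\begin{thm}\label{thm-v}
For every $V$ and every nonempty finite set $I$, the map $\rho$ is a
bijection from $\Pois_V(I)$ onto $R_V(I)^*$.
\end{thm}

Let $V_0$ be spanned by an even vector $a$ and an odd vector $b$. Then
$\Pois_{V_0}=\Ram$, because (\ref{jac}) is void when $\xi=\eta$ is odd.
Hence Theorem \ref{thm-ch} follows from Theorem \ref{thm-v} and the next
fact.

\begin{prop}
We have $R_{V_0}(I)=R(I)$.
\end{prop}

{\em Proof.} Up to scalars, (\ref{r1})--(\ref{r3}) are $P(a,a)$,
$P(a,b)=P(b,a)$, $P(b,a,b)$ and $P(b,b,b)$, while $P(b,b)$ is identically
zero. It remains to show that the other cycles and the other cubic
elements vanish in $R(I)$.

For cycles we use induction on the length. The length two is covered by
(\ref{r4}). In a longer cycle, consider consecutive edges $ij$ and $jk$.
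A monomial obtained by replacing them with two edges on $\{i,j,k\}$, one
of which is $ik$, contains a shorter cycle. So (\ref{r2}) allows us to
exchange adjacent letters $a$ and $b$ up to sign, and (\ref{r1}) kills a
cycle with two adjacent letters $a$. Thus every cycle with at least two
letters $a$ vanishes, and the rest appear in (\ref{r4}).

Next, write $\equiv$ for congruence modulo the quadratic elements
$P(u,v)$, and label four indices $1,2,3,4$. Multiply $P(u,v)$, taken on
the indices $\sigma(1),\sigma(2),\sigma(3)$, by $w_{\sigma(3)\sigma(4)}$,
and sum over $\sigma$. We obtain
\[
P(u,v,w)+P(v,u,w)\equiv
\sum_\sigma u_{\sigma(3)\sigma(1)}v_{\sigma(3)\sigma(2)}
w_{\sigma(3)\sigma(4)}.
\]
The right side is symmetric in $u,v,w$. Since $P(w,v,u)=-P(u,v,w)$,
summing over the cyclic shifts of $u,v,w$ shows that it is congruent to
zero. So $P(u,v,w)$ is alternating modulo the quadratic elements, in the
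sense of the sign rule. For $V_0$, it is therefore congruent to zero if
two arguments equal $a$, and to $\pm P(b,a,b)$ if exactly one does. \qed

\medskip
The last paragraph also explains why no cubic relation is needed for two
even brackets: in that case there are no alternating forms in three
arguments.

We now reformulate Theorem \ref{thm-v} without signs. Fix a finite set
$C$ of colors. A {\em colored tree} is an unrooted labeled tree whose
edges have colors in $C$. We identify it with a monomial in commuting
variables $y^c_{ij}=y^c_{ji}$, and let $\cT(I)$ be the span of the
colored trees on $I$. An element $F\in\cT(I)$ is also viewed as the
linear function whose value $F(T)$ is the coefficient of $T$. In place of
(\ref{P}) we put
\begin{equation}\label{W}
W(c_1,\ldots,c_m)=\sum_\sigma\sgn(\sigma)\,
y^{c_1}_{i_{\sigma(0)}i_{\sigma(1)}}\cdots
y^{c_m}_{i_{\sigma(m-1)}i_{\sigma(m)}}.
\end{equation}
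Note that $W(c_1)=0$. A {\em relator} on $I$ is a product $W\cdot M$,
where $W$ is given by (\ref{W}) with $m=2$ or $3$, and $M$ is a colored
forest on $I$ with $m+1$ components, each containing one of
$i_0,\ldots,i_m$. Let $\cO(I)$ be the space of all $F\in\cT(I)$ that
vanish on every relator.

Let $\cB(I)$ be the span of the multilinear monomials on $I$ in
commutative, nonassociative products $*_c$, $c\in C$. These are binary
trees with colored internal nodes. Define
$\theta\colon\cB(I)\rightarrow\cT(I)$ by sending a letter to $1$ and
setting
\[
\theta(t*_ct')=y^c(A,B)\,\theta(t)\,\theta(t'),\qquad
y^c(A,B)=\sum_{i\in A,\,j\in B}y^c_{ij},
\]
where $A$ and $B$ are the sets of letters of $t$ and $t'$. Let $\cJ(I)$
be the subspace of $\cB(I)$ spanned by the consequences of the identity
\begin{equation}\label{jac2}
\sum_{\rm cyclic}\bigl((x*_cy)*_{c'}z-(x*_{c'}y)*_cz\bigr)=0.
\end{equation}

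Suppose that $c\neq c'$. An instance of (\ref{jac2}) involves six binary
trees. Their images under $\theta$ are a common nonzero factor times the
six polynomials obtained from $y^c(A,B)\bigl(y^{c'}(A,D)+y^{c'}(B,D)\bigr)$
by permuting three disjoint sets $A,B,D$ cyclically and exchanging $c$
with $c'$. Each product of two forms occurs in exactly two of these
polynomials, and the incidences form a hexagon. Hence
\begin{equation}\label{hex}
\mbox{(\ref{jac2}) is the only linear dependence among the six images.}
\end{equation}
In particular, $\theta$ vanishes on $\cJ(I)$.

\begin{thm}\label{thm-c}
The map $\theta$ has image $\cO(I)$ and kernel $\cJ(I)$.
\end{thm}

For example, take one color and $|I|=4$. There are $16$ trees and, up to
sign, one nonzero relator. There are $15$ binary trees, and $\cJ(I)=0$.

\medskip
{\em Proof that Theorem \ref{thm-c} implies Theorem \ref{thm-v}.}
Consider $P\cdot M$, where $M$ is a monomial. Either every term contains
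a cycle, or the terms are forests with the same components. Thus
\[
R_V(I)=\bigoplus_{\pi}\bigotimes_{B\in\pi}R^{\rm tree}_V(B),
\]
where $\pi$ ranges over the partitions of $I$, and $R^{\rm tree}_V(B)$ is
spanned by the trees on $B$. By the Leibniz rules,
$\bigoplus_\pi\bigotimes_{B}\Lie_V(B)$ maps onto $\Pois_V(I)$. So it
suffices to show that $\rho$ maps $\Lie_V(I)$ bijectively onto
$R^{\rm tree}_V(I)^*$.

This assertion is the exactness, at the two middle terms, of the sequence
\[
(\mbox{instances of (\ref{jac})})\rightarrow(\mbox{bracket monomials})
\rightarrow(\mbox{trees})^*\rightarrow(\mbox{elements }P\cdot M)^*.
\]
Let $N=|I|-1$. By numbering the brackets and the edges from $1$ to $N$,
we see that the sequence arises from a sequence of
$\mathfrak{S}_N$-modules, independent of $V$, by the exact functor
$E\mapsto E\otimes_{\mathfrak{S}_N}(V^*)^{\otimes N}$. If $V$ is purely
odd of dimension $N$, this functor kills no nonzero module. We may
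therefore assume that $V$ is purely odd, with a basis $C$.

A tree monomial $c^1_{i_1j_1}\cdots c^N_{i_Nj_N}$ is determined by its
colored tree up to sign. Let $\varepsilon_i$, $i\in I$, be independent
vectors, and fix the sign by requiring that
\begin{equation}\label{wedge}
(\varepsilon_{i_1}-\varepsilon_{j_1})\wedge\cdots\wedge
(\varepsilon_{i_N}-\varepsilon_{j_N})
\end{equation}
take one prescribed value. This is consistent, since exchanging two
factors or reversing an edge negates both expressions. We normalize the
dual monomials in the same way. Permuting the nodes of a path by $\sigma$
multiplies its part of (\ref{wedge}) by $\sgn(\sigma)$, so that
$P\cdot M$ becomes $\pm W\cdot M$.

In the image of a bracket monomial, changing the edge chosen from a
factor $\xi(A,B)$ alters its vector by a combination of the vectors of
the edges inside $A$ and $B$. This does not alter (\ref{wedge}). Hence
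the sign of each bracket monomial can be chosen so that $\rho$ becomes
$\theta$. An instance of (\ref{jac}) is void for equal colors. For
distinct colors it is a dependence among six images, and by (\ref{hex})
it becomes a multiple of the instance of (\ref{jac2}). The required
exactness is now Theorem \ref{thm-c}. \qed

\begin{cor}
The formula (\ref{hilb}) gives the Hilbert series of $R([n])$.
\end{cor}

{\em Proof.} Gonz\'alez D'Le\'on \cite[Section 1.4]{GD} proves the
following. If the symmetric function $\ell_n$ is the character of
$\Lie_V([n])$ for even $V$, then $u(t)=\sum_{n\geq1}\ell_nt^n/n!$ is the
compositional inverse of $\sum_{n\geq1}(-1)^{n-1}h_{n-1}t^n/n!$. To pass
to $V_0$, with weights $\alpha$ for $a$ and $\gamma$ for $b$, we set
$\sum h_mz^m=(1+\gamma z)/(1-\alpha z)$. Then $D=u'(t)$ satisfies
\[
\frac1D=\frac{(\alpha+\gamma)e^{-\alpha u}-\gamma}{\alpha},\qquad
D'=D^2(\alpha+\gamma D).
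\]
By the preceding proof, the exponential generating function of the
Hilbert series is $e^u$. Its $n$-th derivative has the form
$e^u\sum_kg_{n,k}\gamma^kD^{n+k}$, where $g_{1,0}=1$ and
\[
g_{n+1,k}=(1+(n+k)\alpha)\,g_{n,k}+(n+k-1)\,g_{n,k-1}.
\]
Under the substitution (\ref{hilb}) this is (\ref{bew}). Setting $t=0$
gives the result. \qed

\section{The Reversals}

Theorem \ref{thm-c} does not lend itself to induction, because a branch
at a node carries a loose edge. We prove a stronger statement, in which a
tree may have any number of unlabeled leaves.

Let $\PP$ be the Lie algebra generated by elements $H_c$ $(c\in C)$ of
degree $2$ and $f_1,\ldots,f_n$ of degree $0$, with
$\deg[X,Y]=\deg X+\deg Y-1$. The relations are $[H_c,H_{c'}]=0$ and the
vanishing of all brackets of negative degree. For one color and $n=1$
this is the Lie algebra of classical mechanics. For $I\subseteq[n]$, let
$\PP(I)$ be spanned by the Lie monomials that contain $f_i$ once for each
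$i\in I$, and contain no other $f_i$.

Take indeterminates $y^c_{ij}=y^c_{ji}$ for $0\leq i,j\leq n$, and the
Poisson bracket
$\{K,K'\}=\sum_{j=0}^n(\partial_{p_j}K\,\partial_{q_j}K'
-\partial_{q_j}K\,\partial_{p_j}K')$.
It lowers the degree in $p$ by one, so there is a homomorphism $\Phi$ on
$\PP$ with
\[
\Phi(H_c)=\frac12\sum_{i,j}y^c_{ij}p_ip_j,\qquad \Phi(f_i)=e^{q_i}.
\]
We keep the names $H_c$ and $f_i$ for these functions. Put
$z^c_i=\sum_jy^c_{ij}p_j$. The $z^c_i$ and the $y^c_{ij}$ with
$i,j\in[n]$ are algebraically independent, owing to the terms
$y^c_{i0}p_0$.

For nonempty $I$, let $\cH(I)$ be spanned by the products of a colored
tree on $I$, a monomial in the $z^c_i$ with $i\in I$, and
$\prod_{i\in I}e^{q_i}$. The exponential factor will not be written. We
picture $z^c_i$ as an unlabeled leaf joined to $i$ by an edge of color
$c$. Let $\cH(\emptyset)$ be spanned by the $H_c$. For $K\in\cH(I)$ and
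$K'\in\cH(J)$, with $I$ and $J$ disjoint and nonempty, the chain rule
gives
\begin{equation}\label{pb}
\{K,K'\}=\sum_{i\in I,\,j\in J,\,c}y^c_{ij}
\Bigl(\frac{\partial K}{\partial z^c_i}K'
-K\frac{\partial K'}{\partial z^c_j}\Bigr),\qquad
\{H_c,K'\}=\sum_{j\in J}z^c_jK'.
\end{equation}
Hence $\Phi$ maps $\PP(I)$ into $\cH(I)$.

Let $K\in\cH(I)$ be homogeneous of degree $r$ in $p$, and let $S$ be a
set of $r$ new nodes. We define $K^\sharp\in\cT(I\sqcup S)$ by replacing
each $z^c_i$ with $\sum_{s\in S}y^c_{is}$ and keeping the terms in which
each $s$ occurs once. For $I=\emptyset$, we let $H_c^\sharp$ be the edge
of color $c$ on $S$. Then $K\mapsto K^\sharp$ is a bijection onto the
functions that are symmetric in $S$ and are supported on trees in which
all nodes of $S$ are leaves. If $I\neq\emptyset$, and erasing the labels
$S$ in such a tree $T$ gives the monomial $M$, then
\begin{equation}\label{pair}
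K^\sharp(T)=\langle M,K\rangle,
\end{equation}
where $\langle M,K\rangle$ is the coefficient of $M$ in $K$ times the
product of the factorials of the exponents of $M$. Let $\cK(I)$ be the
span of the homogeneous $K\in\cH(I)$ for which
$K^\sharp\in\cO(I\sqcup S)$. Its part of degree $0$ is $\cO(I)$.

\begin{thm}\label{thm-main}
For every $I\subseteq[n]$, the map $\Phi$ is a bijection from $\PP(I)$
onto $\cK(I)$.
\end{thm}

We begin with the inclusion of the image. The composition (\ref{comp})
makes sense for colored trees. In terms of functions,
$(F\circ_*G)(T)=F(T/J)\,G(T|_J)$ if $J$ induces a subtree of $T$, and the
value is zero otherwise.

\begin{lem}\label{lem-comp}
If $F\in\cO(I\sqcup\{*\})$ and $G\in\cO(J)$, then
$F\circ_*G\in\cO(I\sqcup J)$. Consequently,
$\Phi(\PP(I))\subseteq\cK(I)$.
\end{lem}

{\em Proof.} Let $W\cdot M$ be a relator, and let $Z$ be the set of nodes
permuted in $W$. If $|Z\cap J|\leq1$, then $T|_J$ is the same for all
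terms $T$. If it is a tree, the trees $T/J$ add up, with their signs, to
a relator, on which $F$ vanishes.

Suppose that $|Z\cap J|\geq2$. A term contributes only if the nodes of
$Z\cap J$ are consecutive on its path. Group such terms according to the
positions of the nodes of $Z\setminus J$. Within a group, either no term
contributes, or $T/J$ is constant and the trees $T|_J$ add up to
$\pm W'\cdot M|_J$, where $W'$ is a sum (\ref{W}) on $Z\cap J$. This is
zero if $|Z\cap J|=2$, and is a relator otherwise. So each group
contributes zero, and the first assertion holds.

For homogeneous $K$ and $K'$ on disjoint sets, we claim that
\begin{equation}\label{nr}
\{K,K'\}^\sharp=\sum K^\sharp\circ_*K'^\sharp-\sum K'^\sharp\circ_*K^\sharp .
\end{equation}
Here $*$ is one of the new leaves of the outer factor, and each sum runs
over the ways to distribute $S$ among the remaining new leaves. In each
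composition, the edge at $*$ is reattached to a node of the inner factor.
If this node is some $s\in S$, we get a product
$K^\sharp K'^\sharp$ in which the two factors share the node $s$. Each
such product occurs once in each sum, and cancels. The other terms are
those of (\ref{pb}), which proves (\ref{nr}). So the spaces $\cK(I)$ are
closed under brackets on disjoint sets. They contain the generators,
since there are no relators on fewer than three nodes. \qed

\medskip
We come to the reversal. If $s$ is regarded as the root, exchanging two
leaves $s$ and $t$ amounts to the lowering operation of \cite{CG} at $t$,
followed by an exchange of the two labels. We carry it out by cutting the
path into pieces and moving them one at a time.

\begin{lem}\label{lem-rev}
Let $F\in\cO(I)$, and suppose that $s$ and $t$ are leaves in every tree
in the support of $F$. Then $F$ is invariant under the exchange of $s$
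and $t$.
\end{lem}

{\em Proof.} Let $\tau$ be the exchange, and put $G=F-\tau F$. Then
$G\in\cO(I)$ and $\tau G=-G$. Assume that $G\neq0$, and let $h+1$ be the
least distance between $s$ and $t$ among the trees in its support.

Consider any tree $T$ with leaves $s,t$ whose path is
$s=v_0,v_1,\ldots,v_{h+1}=t$. Let $c_i$ be the color of $v_iv_{i+1}$.
Cutting the edges of the path leaves pieces $M_1,\ldots,M_h$, rooted at
$v_1,\ldots,v_h$, and $T$ is encoded by the word
\begin{equation}\label{word}
s\stackrel{c_0}{\mbox{------}}M_1\stackrel{c_1}{\mbox{------}}M_2\ \cdots\
M_h\stackrel{c_h}{\mbox{------}}t .
\end{equation}

\noindent
{\em Claim 1.} The value $G(T)$ does not depend on the order of the colors.

Take $W(c_{i-1},c_i)$ on the nodes $v_{i-1},v_i,v_{i+1}$, and multiply it
by the other edges of $T$. In four of the six terms, $v_{i-1}$ and
$v_{i+1}$ are adjacent. There $s$ and $t$ are closer than in $T$, and $G$
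vanishes. The remaining terms are $T-T'$, where $T'$ has $c_{i-1}$ and
$c_i$ exchanged. Thus $G(T)=G(T')$.

\medskip\noindent
{\em Claim 2.} The value $G(T)$ does not depend on the order of the pieces.

Take $W(c_{i-1},c_i,c_{i+1})$ on $v_{i-1},v_i,v_{i+1},v_{i+2}$, and
multiply it by the other edges of $T$. Again $G$ vanishes on a term
unless $v_{i-1}$ and $v_{i+2}$ are the two ends of its path, and this
leaves four terms. The identity gives $T$. The complete reversal is an
even permutation, and gives $T$ with three colors reversed. The other two
permutations are odd. They give the tree $T''$, in which $M_i$ and
$M_{i+1}$ are exchanged, and $T''$ with three colors reversed. By Claim
1, we get $2G(T)-2G(T'')=0$.

\medskip
The tree $\tau T$ is obtained by reversing both the colors and the pieces
in (\ref{word}). Hence $G(T)=G(\tau T)=-G(T)$, and $G(T)=0$ for all such
$T$. This contradicts the choice of $h$. \qed

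\medskip
We now fix a node $\ell\in I$, and put $I'=I\setminus\{\ell\}$. A
{\em branch} is either a variable $z^c_\ell$, or a product
$y^c_{j\ell}M$, where $M$ is a monomial of $\cH(B)$ and
$j\in B\subseteq I'$. Its {\em node set} is empty in the first case, and
is $B$ in the second. Let $\cE$ be the vector space with the branches as
a basis. Every monomial of $\cH(I)$ is uniquely a product of branches
whose node sets are disjoint and cover $I'$. Thus we may regard $\cH(I)$
as a subspace of the symmetric algebra $\Sym(\cE)$. The number of
branches is called the {\em valence}, and the component of highest
valence of an element is its {\em top part}.

For $K\in\cH(B)$ with $B\subseteq I'$, define $\iota K=\{K,f_\ell\}\in\cE$.
Explicitly,
\[
\iota K=\sum_{j\in B,\,c}y^c_{j\ell}\frac{\partial K}{\partial z^c_j}
\quad(B\neq\emptyset),\qquad \iota H_c=z^c_\ell .
\]
If $K$ is homogeneous of positive degree, then
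$(\iota K)^\sharp=K^\sharp$, with $\ell$ serving as one of the new leaves
on the right side. In particular, $\iota$ is injective on elements of
positive degree. By (\ref{pb}), the operator $\{K,\cdot\}$ is
multiplication by $\iota K$ plus terms that do not raise the valence.
Therefore, if the $K_j$ live on disjoint subsets covering $I'$, then
\begin{equation}\label{top}
\{K_1,\{K_2,\ldots\{K_d,f_\ell\}\ldots\}\}
=\iota K_1\,\iota K_2\cdots\iota K_d+(\mbox{terms of lower valence}).
\end{equation}

\begin{lem}\label{lem-top}
Let $K\in\cK(I)$ be homogeneous, with top part $\omega$ of valence
$d\geq1$. Then $\omega$ is a linear combination of products
$\iota K_1\cdots\iota K_d$ with $K_j\in\cK(B_j)$, where the sets $B_j$
are disjoint, possibly empty, and cover $I'$.
\end{lem}

{\em Proof.} Let $\cE_0$ be the sum of the spaces $\iota\cK(B)$ over
$B\subseteq I'$. It is graded by node sets, so it is enough to show that
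$\omega\in\Sym^d(\cE_0)$. In characteristic zero, this holds if all
partial derivatives of $\omega$ of order $d-1$ lie in $\cE_0$.

Let $X\in\cE$ be the derivative of $\omega$ along the linear forms
$\langle e_1,\cdot\rangle,\ldots,\langle e_{d-1},\cdot\rangle$, where the
$e_j$ are branches. Only the branches $z^c_\ell$ can be repeated in a
monomial of $\omega$. Comparing factorials, we find that
\begin{equation}\label{der}
\langle e,X\rangle=\langle e\,e_1\cdots e_{d-1},K\rangle
\end{equation}
for each branch $e$ whose node set completes those of the $e_j$ to a
partition of $I'$. We may assume that $X\neq0$. Then the node sets of the
$e_j$ are disjoint, and all branches in $X$ have the complementary node
set $B$.

Label the unlabeled leaves of $e_1\cdots e_{d-1}$ by a subset $S_1$ of
$S$. This gives a tree $T_1$ containing $\ell$. Put
$S_0=S\setminus S_1$, and define
\[
G(T)=K^\sharp(T\cup T_1)
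\]
for trees $T$ on $B\sqcup\{\ell\}\sqcup S_0$. A relator multiplied by
$T_1$ is a relator, so $G$ lies in $\cO$. The nodes of $S_0$ are leaves
throughout the support of $G$. So is $\ell$, because $K$ has no term of
valence greater than $d$. By (\ref{pair}) and (\ref{der}), we have
$G=X^\sharp$.

Lemma \ref{lem-rev} now shows that $G$ is symmetric in
$S_0\cup\{\ell\}$. Hence $G=K_0^\sharp$ for some $K_0\in\cK(B)$ of degree
$|S_0|+1$. Since $(\iota K_0)^\sharp=K_0^\sharp=X^\sharp$, we conclude
that $X=\iota K_0\in\cE_0$. \qed

\medskip
{\em Proof of Theorem \ref{thm-main}.} We use induction on $|I|$. For
$I=\emptyset$, both spaces have the basis $\{H_c\}$. Otherwise choose
$\ell\in I$, and assume the theorem for all subsets of $I'$.

{\bf (a)} {\em Injectivity.} Let $\PP'$ be the subalgebra generated by
the $H_c$ and the $f_i$ with $i\in I'$. By the Jacobi identity, $\PP(I)$
is contained in the submodule generated by $f_\ell$ under the adjoint
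action of the enveloping algebra of $\PP'$. Choose a basis of $\PP'$ that
is homogeneous for the degree and in each $f_i$, and order it so that the
elements of degree $0$ come last. These elements commute with $f_\ell$.
By the Poincar\'e--Birkhoff--Witt theorem, $\PP(I)$ is spanned by the
elements
\begin{equation}\label{pbw}
[X_1,[X_2,\ldots[X_d,f_\ell]\ldots]],\qquad X_1\leq\cdots\leq X_d,
\end{equation}
where $d\geq0$, the $X_j\in\PP(B_j)$ are basis elements of positive
degree, and the $B_j$ are disjoint and cover $I'$.

By the inductive hypothesis and the injectivity of $\iota$, the vectors
$\iota\Phi(X)$ attached to these basis elements are linearly independent
in $\cE$. Distinct monomials in them are then linearly independent in
$\Sym(\cE)$. By (\ref{top}), these monomials are the top parts of the
images of the elements (\ref{pbw}). So the images are linearly
independent, and $\Phi$ is injective on $\PP(I)$.

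{\bf (b)} {\em Surjectivity.} Let $K\in\cK(I)$ be homogeneous, with top
part of valence $d$. If $d=0$, then $K$ is a multiple of $f_\ell$. If
$d\geq1$, write the top part as in Lemma \ref{lem-top}. By the inductive
hypothesis, each $K_j$ lies in $\Phi(\PP(B_j))$. By (\ref{top}), some
element of $\Phi(\PP(I))$, of the same degree as $K$, has the same top
part. By Lemma \ref{lem-comp}, the difference is in $\cK(I)$, and it is
zero or has smaller valence. Repeating this step, we find that
$K\in\Phi(\PP(I))$. \qed

\medskip
It remains to read off the two statements that we have postponed.

\medskip
{\em Proof of Theorem \ref{thm-c}.} On the part $\PP_0$ of degree $0$,
define the derived products $f*_cg=[[H_c,f],g]$. They are commutative,
since $[f,g]=0$. This gives a map
$\delta\colon\cB(I)\rightarrow\PP_0\cap\PP(I)$, and $\Phi\delta=\theta$
by (\ref{pb}).

Let $\mathfrak{D}$ be the span of all iterated derived products of the
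$f_i$. Let $\mathfrak{Q}$ be the Lie subalgebra generated by the $H_c$
and the spaces $[H_c,\mathfrak{D}]$. The generators of $\mathfrak{Q}$
send $\mathfrak{D}$ into $\mathfrak{D}+\mathfrak{Q}$, and
$[\mathfrak{D},\mathfrak{D}]=0$. So $\mathfrak{D}+\mathfrak{Q}$ is a
subalgebra, and equals $\PP$. As $\mathfrak{Q}$ lies in positive degrees,
we have $\PP_0=\mathfrak{D}$, and $\delta$ is onto. By Theorem
\ref{thm-main}, the image of $\theta$ is $\cO(I)$ and its kernel is that
of $\delta$.

Let $\mathcal{L}$ be the free algebra on $f_1,\ldots,f_n$ with
commutative products $*_c$ subject to (\ref{jac2}). The polynomial maps
$\mathcal{L}\rightarrow\mathcal{L}$ form a Lie algebra under
\[
[X,Y](w)=X'(w)Y(w)-Y'(w)X(w),
\]
and this bracket lowers the degree by one. The maps
$w\mapsto\frac12w*_cw$ commute with one another by (\ref{jac2}). Sending
$H_c$ to these maps, and $f_i$ to the constant map $f_i$, therefore
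defines a homomorphism $\Psi$ on $\PP$. It takes the derived products to
the products of $\mathcal{L}$. Hence $\Psi\delta$ is the quotient map
from $\cB(I)$ to $\cB(I)/\cJ(I)$, and the kernel of $\delta$ lies in
$\cJ(I)$. The opposite inclusion was noted after (\ref{hex}). \qed

\medskip
This completes the proofs of Theorems \ref{thm-v} and \ref{thm-ch}.

\medskip
{\em Proof of Theorem \ref{thm-mm}.} By rescaling $U$, we may assume that
$X$ is homogeneous of degree $n$ in $B$. If $n=0$, then $X$ is a multiple
of $A$, and the assertion is clear. Let $n\geq1$, and use a single color.
Replace $A$ by $H_c$ and $B$ by $t_1f_1+\cdots+t_nf_n$, and let
$\widetilde X\in\PP([n])$ be the coefficient of $t_1\cdots t_n$. Setting
$H_c=A$ and every $f_i=B$ turns $\widetilde X$ into $n!\,X$. So it
suffices to prove that $\widetilde X=0$.

Take $U(q)=\sum_it_ie^{k_i\cdot q}$ with
$k_1,\ldots,k_n\in\mathbb{R}^{n+1}$. For the functions $\frac12|p|^2$ and
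$e^{k_i\cdot q}$, the formulas (\ref{pb}) hold with
\[
y^c_{ij}=k_i\cdot k_j,\qquad z^c_i=k_i\cdot p .
\]
By hypothesis, the polynomial $\Phi(\widetilde X)$ vanishes at all such
values. They fill a set with nonempty interior, since every positive
definite matrix of order $n+1$ is the Gram matrix of some
$k_1,\ldots,k_n,p$. Thus $\Phi(\widetilde X)=0$, and $\widetilde X=0$ by
Theorem \ref{thm-main}. \qed

\section{Open Problems}

Our proof constructs bases of brackets, but it does not single out a
basis of monomials for $R([n])$. By (\ref{hilb}), the Hilbert series of
these algebras obey the recurrence that Chen and Guo explain bijectively.
It is natural to ask whether their bijection has a linear counterpart.

\begin{problem}
Find a basis of $R([n])$ consisting of forests, together with a
filtration over $R([n-1])$ that realizes the recurrence (\ref{bew}).
\end{problem}

Theorem \ref{thm-v} describes the relations among forests, but not the
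relations among these relations.

\begin{problem}
Determine the higher syzygies of $R_V([n])$ over $S_V([n])$.
\end{problem}

The proof of Theorem \ref{thm-mm} uses $n+1$ degrees of freedom for an
expression of degree $n$ in the potential. We have made no attempt to
economize.

\begin{problem}
What is the least dimension in which Euclidean systems detect every
nonzero element of degree $n$ in $B$ of the Lie algebra of classical
mechanics?
\end{problem}

\end{document}
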